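\documentclass[10pt,journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title{Above the Nyquist Rate, a Window Removes\\ Modulo Folding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Romanov and Ordentlich proved that a finite-energy bandlimited signal with a known tail bound can be recovered from its samples modulo $\Delta$, for every $\Delta>0$ and every sampling rate above the Nyquist rate. The known proofs predict the folded samples, or identify the folding error from its out-of-band spectrum. This letter derives the theorem from Shannon's formula by a single multiplication. A product of slow sines vanishes at all samples that might have been folded, and its bandwidth fits into the room left by oversampling. The signal multiplied by this window is therefore still free of aliasing, and all its samples are known. Interpolating them and dividing by the window gives the signal in closed form. The window is a version on the real line of the erasure locator of algebraic decoding.
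\end{abstract}

\section{Introduction}
\label{sec:intro}

A finite-energy signal $x(t)$ with spectrum in $[-W,W]$ is determined by its samples $x_n=x(nT_s)$ whenever $T_s\le\frac{1}{2W}$, and Shannon's formula rebuilds it from them. A modulo sampler with parameter $\Delta>0$ reports only $x_n^*$. Here $a^*$ denotes the representative of $a$ modulo $\Delta$ in $[-\frac{\Delta}{2},\frac{\Delta}{2})$, with real and imaginary parts reduced separately.

At $T_s=\frac{1}{2W}$ this folding loses information. With $\sinc u=\frac{\sin\pi u}{\pi u}$, the signal $\Delta\sinc(t/T_s)$ has the same folded samples as the zero signal. Romanov and Ordentlich~\cite{ro19} showed that for every smaller $T_s$ perfect recovery is possible. This letter asks \emph{how little must be added to Shannon's formula in order to obtain their theorem.}

The answer is one multiplication. For an explicit product of sines $g$, we show that
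\[
g(t)\,x(t)=\sum_{n\in\ZZ}g(nT_s)\,x_n^*\,\sinc\Big(\frac{t}{T_s}-n\Big).
\]
This proves the theorem of~\cite{ro19} for its full range of parameters. The statement and the complete proof are in Section~\ref{sec:window}.

\subsection{Related Work}

Bhandari, Krahmer and Raskar~\cite{bkr17} introduced the problem and solved it by finite differences, at a fixed multiple of the Nyquist rate. To reach every rate above it, the proof in~\cite{ro19} builds a linear predictor from Chebyshev polynomials, bounds its error by $\Delta/2$, and unfolds the samples one at a time.

In parallel, Bhandari and Krahmer~\cite{bk19} (see also~\cite{bkr21}) proved that the folded samples determine the signal, by discarding the finitely many large ones. The shortest earlier argument we know is of this type. If two signals have the same folded samples, their difference has finitely many nonzero samples. The discrete-time Fourier transform of these samples is a trigonometric polynomial that vanishes on the out-of-band interval, so it is zero. This gives uniqueness. For reconstruction, Azar, Mulleti and Eldar~\cite{ame21,ame22} compute the out-of-band spectrum of $\{x_n^*\}$ and solve for the folding error, by inverting a Vandermonde matrix or by projected gradient descent. They then correct the samples and interpolate. That finitely many lost samples of an oversampled signal can be restored is classical; see Marks~\cite{marks83}. Romero and Shafkulovska~\cite{rs26} recently extended uniqueness to nonuniform sampling, using Beurling's theory.

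We keep the first step of these proofs, namely that only finitely many samples are folded, and the same underlying tool, Shannon's formula. No predictor, analysis of the folding error, uniqueness theorem for trigonometric polynomials, or linear system is needed in between. One identity gives both uniqueness and the decoder.

The multiplication itself is a borrowed idea. Erasure locators go back to algebraic decoding~\cite{forney65}, and the closest work to ours is that of Selva~\cite[Sec.~III]{selva14}. He restores missing samples of a \emph{periodic} bandlimited signal by multiplying it by a trigonometric erasure polynomial and interpolating the product. Spending spare bandwidth on a multiplier is also an old way to accelerate sampling series~\cite{ht62}. In Selva's setting the period fixes the frequency of each factor, which limits the number of erasures. What we add is the observation that on the real line this frequency is free, and that this freedom is enough to prove the modulo sampling theorem. We have not found this proof in the literature.

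\subsection{Recovery Through Windowing}

A wrong sample does no harm once it is multiplied by zero. We therefore multiply by a window that vanishes wherever folding may have occurred, using one sine for each such sample. Each sine widens the spectrum by its own frequency. But a sine can be made to vanish at a given point however slow it is, so any finite number of them fits between $W$ and $\frac{1}{2T_s}$. The window is applied by the decoder, after sampling, as in Figure~\ref{fig:decoder}.

\begin{figure}[t]
\[
x_n^*\to\boxed{\times\,g(nT_s)}\to
\boxed{\begin{array}{c}\text{sinc}\\ \text{series}\end{array}}\to
\boxed{\div\,g(t)}\to x(t)
\]
\caption{The decoder. All three stages are linear.}
\label{fig:decoder}
\end{figure}

\section{The Recovery Scheme}

\subsection{Setting and Notation}

For $V>0$, let $\cB_V$ be the vector space of signals
\[
x(t)=\int_{-V}^{V}X(f)e^{2\pi ift}\,df,\qquad X\in L^2(-V,V).
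\]
Such signals are continuous. The class considered in~\cite{ro19} is the following.

\begin{definition}
For $W,E,T_0,\rho>0$, a signal $x\in\cB_W$ belongs to $\cC_{W,E,T_0,\rho}$ if $\|x\|_{L^2(\RR)}^2\le E$ and $|x(t)|\le|t|^{-\rho}$ for all $|t|\ge T_0$.
\end{definition}

We use the ordinary sampling theorem (see, e.g.,~\cite{mallat09}): if $y\in\cB_{1/(2T_s)}$, then for every $t\in\RR$,
\begin{equation}
y(t)=\sum_{n\in\ZZ}y(nT_s)\sinc\Big(\frac{t}{T_s}-n\Big),
\label{eq:shannon}
\end{equation}
and $T_s\sum_n|y(nT_s)|^2=\|y\|_{L^2(\RR)}^2$. Both statements are Parseval's identity for Fourier series on $[-\frac{1}{2T_s},\frac{1}{2T_s}]$, and the series converges absolutely.

\subsection{Choosing the Window}
\label{sec:window}

Let $T_s<\frac{1}{2W}$, and take an integer $N$ with $NT_s\ge\max\{T_0,(2/\Delta)^{1/\rho}\}$. For $x\in\cC_{W,E,T_0,\rho}$ and $|n|>N$, the tail bound gives $|x_n|<\Delta/2$. Hence
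\begin{equation}
x_n^*=x_n\qquad\text{for } |n|>N.
\label{eq:tail}
\end{equation}
Define $\delta>0$ by $W+(2N+1)\delta=\frac{1}{2T_s}$, and put
\begin{equation}
g(t)=\prod_{k=-N}^{N}\sin\big(2\pi\delta(t-kT_s)\big).
\label{eq:g}
\end{equation}

\begin{proposition}
\label{prop:window}
If $x\in\cB_W$ satisfies~\eqref{eq:tail}, then $gx\in\cB_{1/(2T_s)}$, and $g(nT_s)x_n=g(nT_s)x_n^*$ for all $n\in\ZZ$.
\end{proposition}

\begin{proof}
Each of the $2N+1$ factors of $g$ is a linear combination of $e^{\pm2\pi i\delta t}$, which shift a spectrum by $\pm\delta$. Thus $gx\in\cB_{W+(2N+1)\delta}=\cB_{1/(2T_s)}$. If $|n|\le N$ then $g(nT_s)=0$, and if $|n|>N$ then $x_n=x_n^*$.
\end{proof}

\medskip
The theorem of~\cite{ro19} follows, with an explicit decoder.

\begin{theorem}
\label{thm:main}
Let $W,E,T_0,\rho,\Delta>0$ and $0<T_s<\frac{1}{2W}$. Every $x\in\cC_{W,E,T_0,\rho}$ is perfectly recoverable from $\{x_n^*\}_{n\in\ZZ}$. Namely, $x$ is the unique continuous function satisfying
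\begin{equation}
x(t)=\frac{1}{g(t)}\sum_{n\in\ZZ}g(nT_s)\,x_n^*\,\sinc\Big(\frac{t}{T_s}-n\Big)
\label{eq:main}
\end{equation}
whenever $g(t)\ne0$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:window}, we may apply~\eqref{eq:shannon} to $y=gx$ and replace $y(nT_s)$ by $g(nT_s)x_n^*$. Dividing by $g(t)$ gives~\eqref{eq:main}. The zeros of the sines in~\eqref{eq:g} are isolated, so continuity determines $x$ at the remaining points.
\end{proof}

\subsection{Two Consequences}

The proof is now complete. We record two further facts that follow from the same formula.

\emph{1) The tail bound need not be known.} The energy bound was not used, and the tail bound served only to name an $N$ for which~\eqref{eq:tail} holds. By the Riemann--Lebesgue lemma, every $x\in\cB_W$ satisfies~\eqref{eq:tail} for all large $N$. So, for each $t$ outside the countable set where one of the windows vanishes, the right side of~\eqref{eq:main} equals $x(t)$ for all large $N$. Letting $N\to\infty$ gives one decoder for all of $\cB_W$. In particular, we recover the uniqueness theorem of~\cite{bk19}.

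\emph{2) Finitely many observations unfold all samples exactly.} Let $x\in\cC_{W,E,T_0,\rho}$ and $|m|\le N$. Since $4\pi N\delta T_s<\pi$, the number
\[
c_m=T_s\,g'(mT_s)=2\pi\delta T_s\!\!\prod_{|k|\le N,\ k\ne m}\!\!\sin\big(2\pi\delta T_s(m-k)\big)
\]
is nonzero. Letting $t\to mT_s$ in~\eqref{eq:main} gives
\begin{equation}
x_m=\frac{1}{c_m}\sum_{|n|>N}\frac{(-1)^{m-n}}{m-n}\,g(nT_s)\,x_n^*,
\label{eq:unfold}
\end{equation}
the analogue of the derivative formula in~\cite{selva14}. The limit may be taken termwise, because $|g|\le1$ and $\sum_{|n|>N}|x_n|/|m-n|<\infty$ by Cauchy--Schwarz.

For an integer $M>N$, let $\hat x_m$ be the part of~\eqref{eq:unfold} with $|n|\le M$. Using $\sum_n|x_n|^2\le E/T_s$ and Cauchy--Schwarz again,
\[
|x_m-\hat x_m|\le\frac{1}{|c_m|}\sqrt{\frac{2E}{T_s(M-N)}}.
\]
Choose $M$ so that this is less than $\Delta/2$ for all $|m|\le N$; the choice does not depend on $x$. The rounding step of~\cite{ro19} then yields $x_m=\hat x_m+[x_m^*-\hat x_m]^*$ exactly.

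\section{Discussion on Noise and Causality}

Theorem~\ref{thm:main} concerns exact samples, as does the theorem of~\cite{ro19}. If a sequence $\{u_n\}\in\ell^2$ is added to the folded samples, Cauchy--Schwarz shows that the right side of~\eqref{eq:main} changes by at most $\|u\|_2/|g(t)|$. This guarantee is weak where folding occurs. For $|t|\le NT_s$, the inequality $|\sin\theta|\le|\theta|$ gives
\[
|g(t)|\le\big(\pi(1-2WT_s)\big)^{2N+1},
\]
which is exponentially small in $N$ near the Nyquist rate. We therefore make no claim of robustness to quantization. Some instability is unavoidable: by~\cite{rs26}, folded uniform sampling has no continuous inverse on all of $\cB_W$, although it has a Lipschitz inverse on sets of bounded energy.

Finally, the window decoder uses samples on both sides of the folded stretch, whereas the predictor of~\cite{ro19} uses only the past. That predictor remains the appropriate tool when the samples must be unfolded as they arrive.

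\end{document}
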